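\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\nA}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\MJ}{\widehat{\mathscr{I}}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Mather-Jacobian multiplier ideals and the conductor]{A note on Mather-Jacobian multiplier ideals and the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

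\begin{abstract}
We give a short proof of the theorem of Niu and Ulrich that a reduced curve, in arbitrary characteristic, is a local complete intersection exactly when its Mather-Jacobian multiplier ideal equals its conductor. We show that the multiplier ideal is locally the product of the conductor with an ideal defining the non-complete intersection locus, so that the theorem follows from Nakayama's lemma. Along the way we recover their comparison of canonical sheaves and their description of the multiplier ideals of a curve.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Mather-Jacobian multiplier ideals (MJ-multiplier ideals) were introduced by Ein-Ishii-Musta\c{t}\u{a} \cite{EIM} and by de Fernex-Docampo \cite{dFD} as a version of multiplier ideals that needs no $\mathbb{Q}$-Gorenstein hypothesis. Niu-Ulrich \cite{NU} proved three theorems about them. The hardest one, Theorem \ref{t:C} below, is the main subject of this note, but we prove all three in their original generality. We work over an algebraically closed field $k$. Varieties are separated $k$-schemes of finite type that are reduced and equidimensional, possibly reducible, and curves are varieties of dimension one.

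The first theorem relates the MJ-multiplier ideal $\MJ(\sO_X)$ to the canonical sheaf $\omega_X$ and the Grauert-Riemenschneider sheaf $\omega_X^{GR}$.

\begin{theorem}[{\cite[Theorem 1.1]{NU}}]\label{t:A}
If $\Char k=0$, then every variety $X$ satisfies
$$\MJ(\sO_X)\cdot\omega_X\subseteq\omega_X^{GR}.$$
\end{theorem}

The second one lists the MJ-multiplier ideals of a curve. As the definition of these ideals requires, the ideals in question do not vanish identically on any component.

\begin{theorem}[{\cite[Theorem 1.2]{NU}}]\label{t:B}
On a curve $X$ in any characteristic, the MJ-multiplier ideals are exactly the integrally closed ideals contained in $\MJ(\sO_X)$.
\end{theorem}

\noindent Our proofs of these two statements are shortened forms of those in \cite{NU}. For the main theorem we take a different route. Write $\mf{C}_X$ for the conductor ideal.

\begin{theorem}[{\cite[Theorem 1.3]{NU}}]\label{t:C}
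A curve $X$ in any characteristic satisfies $\MJ(\sO_X)=\mf{C}_X$ precisely when it is a local complete intersection.
\end{theorem}

At a closed point $\mf{p}$ we prove the factorization
\begin{equation}\label{eq:main}
\MJ(\sO_X)_{\mf{p}}=\mf{d}\cdot\mf{C}_{X,\mf{p}},
\end{equation}
where $\mf{d}\subseteq\sO_{X,\mf{p}}$ is a sum of ideals of links of $X$. By its definition, $\mf{d}$ is the unit ideal just when $X$ is a complete intersection at $\mf{p}$. Nakayama's lemma then gives both implications of Theorem \ref{t:C}.

The proof in \cite{NU} chooses a general Noether normalization, compares Dedekind complementary modules, and establishes an inequality of lengths in order to show that a relative Jacobian ideal is principal. It then invokes Lipman's lemma on Fitting ideals \cite{Lip} and the theorem of Ferrand \cite{Fer} and Vasconcelos \cite{Vas}. Even the inclusion $\MJ(\sO_X)\subseteq\sO_X$ in positive characteristic is derived there from the Lipman-Sathaye theorem \cite{LS}. We need none of these steps. We use only the standard properties of canonical sheaves listed in Section 2, on which \cite{NU} also relies.

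Formula \eqref{eq:main} combines two identities. We prove both, but neither is essentially new. The first, Proposition \ref{p:link}, comes from the description of $\omega_X$ by linkage, see \cite{PS} and \cite[Proposition 9.1]{EM}. Versions of it occur in \cite[Section 2.3]{dFD}, on the blow-up of $\omega_X$, and within the proof of \cite[Theorem 2.5]{NU}. The second, Lemma \ref{l:cond}, is implicit in work of Rosenlicht and Serre and explicit in St\"ohr \cite[Proposition 2.2]{St}. Our proof of it follows Kleiman-Martins \cite[Lemma 2.8]{KM}. The contribution of this note is the observation that these two identities alone give \eqref{eq:main}, and hence Theorem \ref{t:C}.

For local complete intersections, \eqref{eq:main} is a formula of Piene \cite{Pi}. For arbitrary curves, the closest result we know is the multiplicity formula of Bengu\c{s}-Lasnier and Rangachev \cite[Theorem A]{BR}. It amounts to saying that the colength of $\MJ(\sO_X)_{\mf{p}}$ in the normalization is $2\delta_{\mf{p}}$ plus the intersection number of $X$ with a general link, where $\delta_{\mf{p}}$ is the delta invariant. Together with the classical bound $2\delta_{\mf{p}}$ for the colength of the conductor, this also yields the harder half of Theorem \ref{t:C}. That route starts from the same description of $\omega_X$ as ours. In addition it uses ramification modules, a comparison of multiplicities for general links, and duality for lengths. The argument below computes no length or multiplicity.

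\section{Mather-Jacobian multiplier ideals and canonical sheaves}

\noindent The characteristic of $k$ is arbitrary unless we say otherwise. An equidimensional $k$-scheme $X$ of finite type and dimension $d$ has a canonical sheaf $\omega_X$, which is $\wedge^d\Omega^1_X$ on the smooth locus. If $X$ is a variety, then $\omega_X$ is torsion-free, and we regard it as a sheaf of rational $d$-forms. We write $\widehat{\omega}_X$ for the image of $\wedge^d\Omega^1_X$ in the rational $d$-forms. All products below are formed among rational functions and forms.

We use three standard facts, which are compatible with restriction to open subsets. See \cite[Chapter III, Sections 6 and 7]{Ha} and \cite[Section 9.2]{EM} for the first two, and \cite[Theorem 3.3.4]{BH} for the third.
\begin{itemize}
\item[(a)] (Adjunction.) If $V$ is cut out in an open subset of $\nA^N$ by a regular sequence $F_1,\dots,F_c$, then $\omega_V$ is free of rank one. It has a generator $\theta$ which, on the smooth locus of $V$, is the form determined by
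$$dF_1\wedge\dots\wedge dF_c\wedge\theta=dx_1\wedge\dots\wedge dx_N.$$
\item[(b)] (Finite duality.) If $g:X\to V$ is a finite morphism of equidimensional schemes of the same dimension and $V$ is Cohen-Macaulay, then $g_*\omega_X=\sHom(g_*\sO_X,\omega_V)$. Where $g$ is an isomorphism, this is the obvious identification.
\item[(c)] If $X$ is Cohen-Macaulay, then $\sHom(\omega_X,\omega_X)=\sO_X$.
\end{itemize}

\begin{definition}[\cite{EIM}]\label{d:MJ}
Let $\Char k=0$, let $X$ be a variety with Jacobian ideal $\Jac_X$, and let $\mf{a}\subseteq\sO_X$ be an ideal that is nonzero on each component. On a log resolution $f:Y\to X$ of $\Jac_X\cdot\mf{a}$ there are divisors $Z$, $J_{Y/X}$ and $\widehat{K}_{Y/X}$ with
$$\mf{a}\cdot\sO_Y=\sO_Y(-Z),\qquad \Jac_X\cdot\sO_Y=\sO_Y(-J_{Y/X}),\qquad \sO_Y\cdot\widehat{\omega}_X=\omega_Y(-\widehat{K}_{Y/X}).$$
For a real number $t\geq 0$, the associated {\em MJ-multiplier ideal} is
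$$\MJ(\mf{a}^t):=f_*\sO_Y(\widehat{K}_{Y/X}-J_{Y/X}-\lfloor tZ\rfloor).$$
The {\em Grauert-Riemenschneider sheaf} is $\omega_X^{GR}:=f_*\omega_Y$.
\end{definition}

Now let $X$ be a variety of dimension $d$ in any characteristic, and fix a point $\mf{p}\in X$. Embed a neighborhood of $\mf{p}$ in $\nA^N$ and write $R:=\sO_{X,\mf{p}}=P/I$, where $P:=\sO_{\nA^N,\mf{p}}$. Let $c:=N-d$ and let $r$ be the minimal number of generators of $I$. Thus $r\geq c$, with equality exactly when $R$ is a complete intersection. Stalks at $\mf{p}$ are denoted by $\Jac_R$, $\omega_R$ and $\widehat{\omega}_R$.

We choose generators $F_1,\dots,F_r$ of $I$ such that any $c$ of them form a regular sequence and generate $I_{\mf{P}}$ for every minimal prime $\mf{P}$ of $I$. This is the usual avoidance argument. Put $I_L:=(F_i\mid i\in L)$ for a set of indices $L$, and pick the $F_i$ successively in the $k$-span of a minimal generating set. At each step avoid the $k$-span of the earlier elements. For each set $L$ of fewer than $c$ earlier indices, also avoid the minimal primes of $I_L$ and the ideals $(I_L+I^2)_{\mf{P}}$. None of these ideals contains $I$, because $I$ has height $c$ and $I_{\mf{P}}$ is the maximal ideal of a regular local ring of dimension $c$. So we only have to avoid finitely many proper subspaces, which is possible as $k$ is infinite.

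\begin{definition}\label{d:defect}
With these generators, set
$$\mf{d}:=\sum_{|L|=c}(I_L:_P I)\cdot R\ \subseteq\ R.$$
This is a local variant of the {\em lci-defect ideal} of \cite{dFD}. As $R$ is local, $\mf{d}=R$ holds if and only if $I_L=I$ for some $L$ with $|L|=c$, that is, $r=c$. Hence
\begin{equation}\label{eq:unit}
\mf{d}=R\quad\Longleftrightarrow\quad R\text{ is a complete intersection.}
\end{equation}
\end{definition}

\begin{proposition}\label{p:link}
One has $\Jac_R\cdot\,\omega_R=\mf{d}\cdot\widehat{\omega}_R$.
\end{proposition}

\begin{proof}
Fix $L$ with $|L|=c$. Put $\mf{q}_L:=(I_L:_PI)\cdot R$, and let $\mf{j}_L\subseteq R$ be the ideal of $c\times c$ minors of $(\partial F_i/\partial x_j)_{i\in L,\,1\leq j\leq N}$. Let $B:=P/I_L$ and write $\omega_B=B\theta$ as in (a). By (b),
$$\omega_R=\Hom_B(R,B\theta)=(0:_B I)\,\theta.$$
At the generic points of $\Spec R$, the schemes $\Spec B$ and $\Spec R$ agree and are smooth. Restriction to these points turns $\theta$ into a rational form on $\Spec R$, and the last equality into
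$$\omega_R=\mf{q}_L\,\theta.$$
Wedging with $\bigwedge_{i\in L}dF_i$ shows that $dx_{j_1}\wedge\dots\wedge dx_{j_d}=\pm\Delta\,\theta$, where $\Delta$ is the minor that omits the columns $j_1<\dots<j_d$. Therefore
$$\widehat{\omega}_R=\mf{j}_L\,\theta.$$
It follows that $\mf{j}_L\,\omega_R=\mf{q}_L\,\widehat{\omega}_R$. Summing over $L$ gives the assertion, since $\Jac_R=\sum_L\mf{j}_L$.
\end{proof}

\begin{theorem}\label{t:GR}
For a variety $X$ in characteristic zero, $\MJ(\sO_X)\cdot\omega_X\subseteq\omega_X^{GR}$.
\end{theorem}

\begin{proof}
Proposition \ref{p:link} gives $\Jac_X\cdot\,\omega_X\subseteq\widehat{\omega}_X$. On a log resolution $f:Y\to X$ of $\Jac_X$ this becomes $\sO_Y(-J_{Y/X})\cdot\omega_X\subseteq\omega_Y(-\widehat{K}_{Y/X})$. Hence $\sO_Y(\widehat{K}_{Y/X}-J_{Y/X})\cdot\omega_X\subseteq\omega_Y$, and it remains to apply $f_*$.
\end{proof}

\begin{remark}
Keeping the factor $\mf{d}$ gives an exact statement. Shrink $X$ around $\mf{p}$ so that $\mf{d}$ and the equality of Proposition \ref{p:link} extend to $X$, and choose $f$ so that also $\mf{d}\cdot\sO_Y=\sO_Y(-Q)$ for a divisor $Q$. Then $\sO_Y(\widehat{K}_{Y/X}-J_{Y/X}+Q)\cdot\omega_X=\omega_Y$. A rational function multiplies $\omega_X$ into $f_*\omega_Y$ if and only if it multiplies $\sO_Y\cdot\omega_X$ into $\omega_Y$. So, with the colon taken among rational functions,
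$$(\omega_X^{GR}:\omega_X)=f_*\sO_Y(\widehat{K}_{Y/X}-J_{Y/X}+Q).$$
This is a form of \cite[Theorem C]{dFD} that does not assume normality; compare the question in \cite[Remark 2.6(2)]{NU}.
\end{remark}

\section{Mather-Jacobian multiplier ideals and the conductor of a curve}

\noindent From now on $X$ is a curve, in any characteristic, and $f:X'\to X$ is its normalization. Following \cite{NU}, we define $\MJ(\mf{a}^t)$ by the formulas of Definition \ref{d:MJ} with $Y=X'$. At this stage it is only known to be a fractional ideal.

Fix a closed point $\mf{p}\in X$ and keep the notation $R$ and $\mf{d}$ of Section 2. The ring $R$ is reduced of dimension one, hence Cohen-Macaulay. Let $K$ be its total ring of fractions, $S\subseteq K$ its normalization, and
$$\mf{C}:=\mf{C}_{X,\mf{p}}=\{a\in K\mid aS\subseteq R\}$$
its conductor, a nonzero ideal of both $R$ and $S$. Being semilocal and regular of dimension one, $S$ is a finite product of principal ideal domains, and $\omega_S=\Omega^1_{S/k}$ is free of rank one. Let $\mf{r}\subseteq S$ be the invertible ideal of the divisor $\widehat{K}_{X'/X}$. The definitions then read
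$$S\cdot\widehat{\omega}_R=\mf{r}\cdot\omega_S\qquad\text{and}\qquad\MJ(\sO_X)_{\mf{p}}=\Jac_R\cdot\,\mf{r}^{-1}.$$

\begin{lemma}[\cite{St}, \cite{KM}]\label{l:cond}
One has $\mf{C}\cdot\omega_R=\omega_S$.
\end{lemma}

\begin{proof}
By (b), $\omega_S=\Hom_R(S,\omega_R)$ consists of the rational forms $\alpha$ with $S\alpha\subseteq\omega_R$. Since $S$ is a product of principal ideal domains, $S\omega_R=S\eta$ for some $\eta$, which is a $K$-basis of the rational forms. For $a\in K$, using (c) in the first step, we get
$$aS\subseteq R\iff aS\omega_R\subseteq\omega_R\iff Sa\eta\subseteq\omega_R\iff a\eta\in\omega_S.$$
Thus $\omega_S=\mf{C}\eta=\mf{C}S\omega_R=\mf{C}\omega_R$.
\end{proof}

\begin{proposition}\label{p:factor}
One has $\MJ(\sO_X)_{\mf{p}}=\mf{d}\cdot\mf{C}$. In particular, $\MJ(\sO_X)\subseteq\mf{C}_X\subseteq\sO_X$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:cond}, Proposition \ref{p:link} and the equality $\mf{C}=\mf{C}S$, in this order,
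$$\Jac_R\cdot\,\omega_S=\mf{C}\cdot\Jac_R\cdot\,\omega_R=\mf{d}\,\mf{C}\cdot\widehat{\omega}_R=\mf{d}\,\mf{C}\,\mf{r}\cdot\omega_S.$$
Cancel the free $S$-module $\omega_S$ and multiply by $\mf{r}^{-1}$.
\end{proof}

Both theorems on curves follow from this proposition, independently of each other.

\begin{theorem}\label{t:closed}
The MJ-multiplier ideals of $X$ are exactly the integrally closed ideals, nonzero on each component, that lie in $\MJ(\sO_X)$.
\end{theorem}

\begin{proof}
For a divisor $G$ on $X'$ put $\mf{a}_G:=f_*\sO_{X'}(-G)$. As $f$ is affine, $\mf{a}_G\cdot\sO_{X'}=\sO_{X'}(-G)$. Let $D:=J_{X'/X}-\widehat{K}_{X'/X}$. By Proposition \ref{p:factor} we have $\mf{a}_D=\MJ(\sO_X)\subseteq\sO_X$, and so $D\geq 0$. An ideal that extends to $\sO_{X'}(-G)$ has integral closure $\sO_X\cap\mf{a}_G$. Hence the integrally closed ideals in the statement are the $\mf{a}_{D+E}$ with $E\geq 0$.

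Every MJ-multiplier ideal has this form, with $E=\lfloor tZ\rfloor$. Conversely, given $E\geq 0$, take a positive integer $n$ larger than all coefficients of $D$, and let $\mf{b}:=\mf{a}_{D+nE}\subseteq\sO_X$. Then $\lfloor\frac{1}{n}(D+nE)\rfloor=E$, so that $\MJ(\mf{b}^{1/n})=\mf{a}_{D+E}$.
\end{proof}

\begin{theorem}\label{t:lci}
The curve $X$ is a complete intersection at $\mf{p}$ if and only if $\MJ(\sO_X)_{\mf{p}}=\mf{C}_{X,\mf{p}}$. Consequently, $\MJ(\sO_X)=\mf{C}_X$ precisely when $X$ is a local complete intersection.
\end{theorem}

\begin{proof}
By Proposition \ref{p:factor}, the equality at $\mf{p}$ says that $\mf{d}\,\mf{C}=\mf{C}$. Since $\mf{C}$ is a nonzero finitely generated module over the local ring $R$, Nakayama's lemma shows that this holds if and only if $\mf{d}=R$. Now apply \eqref{eq:unit}.
\end{proof}

\begin{example}
Let $\mf{p}$ be the origin of the monomial curve $(t^3,t^4,t^5)$ in $\nA^3$. Here $\mf{C}=t^3S$, and $I$ has the Hilbert-Burch matrix
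$$\begin{pmatrix}x&y&z\\ y&z&x^2\end{pmatrix}.$$
As $r=c+1$, the ideal $\mf{d}$ is generated by the coefficients of the relations among $F_1,F_2,F_3$, so $\mf{d}=(x,y,z)R$. Proposition \ref{p:factor} gives $\MJ(\sO_X)_{\mf{p}}=t^6S$ in every characteristic. This agrees with a direct computation. The pair $(\Jac_R\cdot\,S,\ \mf{r})$ equals $(t^8S,\ t^2S)$ if $\Char k\neq 3$, and $(t^9S,\ t^3S)$ if $\Char k=3$.
\end{example}

\end{document}
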